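\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\gram}[1]{\left[\begin{smallmatrix}4&#1\\#1&4\end{smallmatrix}\right]}
\renewcommand{\arraystretch}{1.3}

\begin{document}

\title[Uniqueness of sporadic cometric schemes]{Uniqueness of the sporadic cometric schemes of the Leech lattice and the quadratic residue code of length 48}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
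We prove that the primitive cometric association schemes with $2025$, $4324$, $7128$, $47104$, and $98280$ vertices are determined by their parameters. Together with theorems of Brouwer and of Gavrilyuk and Suda, this settles the uniqueness problem for the seven sporadic primitive examples in the census of cometric schemes. In each case we recover an underlying structure from the parameters alone: the Leech lattice, the point set of a $4$-design, or the Jordan algebra of real symmetric matrices of order $24$.

We also show that seven spherical designs cut from the Leech lattice are characterized by their dimension, radius, cardinality, and strength, and the evenness of their squared distances. In particular, the optimal packing of $1408$ lines in $\R^{22}$ is unique.
\end{abstract}

\maketitle

\noindent{\bf Keywords}: {\it cometric association schemes, spherical designs, Leech lattice, discriminant forms, Norton algebras, Jordan algebras.}

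\smallskip
\noindent{\bf MSC 2020}: {\it 05E30, 05B30, 11H06; 17C20, 52C17.}

\section{Introduction}

A (symmetric) \emph{association scheme} with $d$ classes on a finite set $X$ is given by non-zero symmetric $(0,1)$-matrices $A_0=I,A_1,\dots,A_d$, indexed by $X$, which add up to the all-one matrix $J$ and satisfy $A_iA_j=\sum_kp_{ij}^kA_k$. The integers $p_{ij}^k$ are its \emph{parameters}. The span of the $A_i$ is the \emph{Bose--Mesner algebra}. The scheme is \emph{primitive} if $A_1,\dots,A_d$ define connected graphs. It is \emph{cometric} (or $Q$-polynomial) if the primitive idempotents of this algebra can be ordered as $E_0=J/|X|,E_1,\dots,E_d$ so that $E_j$ is an entrywise polynomial of degree $j$ in $E_1$.

\begin{definition}
An association scheme is \emph{determined by its parameters} if every scheme with the same numbers $p_{ij}^k$ is isomorphic to it.
\end{definition}

Cometric schemes were introduced by Delsarte \cite{Del} as the setting for design theory. Most of the familiar primitive examples come from distance-regular graphs, and for these the uniqueness problem has a long history (see \cite{BCN}). Other primitive examples with $d\ge3$ are scarce. An infinite family was found by Penttila and Williford \cite{PW}. The census begun by Martin, Muzychuk, and Williford \cite{MMW} and continued by Martin and Tanaka \cite{MT} singles out the seven sporadic primitive schemes of Table~\ref{tab:schemes}.

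Uniqueness has been proved for the two smallest. The scheme with $759$ vertices is that of a near hexagon, which was characterized by Brouwer \cite{Br}. The scheme with $66$ vertices was treated in 2023 by Gavrilyuk and Suda \cite{GS}. To our knowledge the other five cases have remained open. Our main theorem settles them.

\begin{theorem}\label{main}
The schemes in Table~\ref{tab:schemes} with $2025$, $4324$, $7128$, $47104$, and $98280$ vertices are determined by their parameters.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|r|c|c|l|c|}
\hline
$|X|$&$d$&$\rank E_1$&Vertices&Uniqueness\\ \hline
66&3&10&blocks of the $4$-$(11,5,1)$ design&\cite{GS}\\
759&3&23&blocks of the $5$-$(24,8,1)$ design&\cite{Br}\\
2025&3&22&the Leech section $C_{2025}$&\S\ref{sec:leech}\\
4324&3&46&blocks of the quadratic residue $4$-$(47,11,8)$ design&\S\ref{sec:qr}\\
7128&4&22&the Leech section $C_{7128}$&\S\ref{sec:leech}\\
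47104&5&23&the Leech section $C_{47104}$&\S\ref{sec:leech}\\
98280&3&299&lines through the minimal vectors of $\Lambda_{24}$&\S\ref{sec:lines}\\ \hline
\end{tabular}
\medskip
\caption{The sporadic primitive cometric schemes. The relations are given by intersection sizes or by angles.}
\label{tab:schemes}
\end{table}

We now describe the Leech sections. Throughout, the \emph{norm} of a vector is its squared length.

\begin{definition}
Let $K$ be a sublattice of the Leech lattice $\Lambda_{24}$ with basis $(k_i)$, and let $\kappa$ belong to the dual lattice $K^*$. The associated \emph{Leech section} is the set of vectors $v-\kappa$, where $v\in\Lambda_{24}$ has norm $4$ and $v\cdot k_i=\kappa\cdot k_i$ for all $i$. It lies in a space of dimension $n=24-\rank K$, and its vectors have norm $\rho=4-|\kappa|^2$.
\end{definition}

Table~\ref{tab:sections} lists seven Leech sections $C_N$, indexed by their cardinalities. Three cases of Theorem~\ref{main} follow from the next result, which does not assume an association scheme or a lower bound on the distances.

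\begin{table}[ht]
\centering
\begin{tabular}{|r|c|c|c|c|c|}
\hline
$N$&$n$&$\rho$&$\tau$&Gram matrix of $(k_i)$&$(\kappa\cdot k_i)$\\ \hline
2025&22&$44/15$&4&$\gram1$&$(2,1)$\\
2816&22&$3$&4&$\gram2$&$(2,1)$\\
7128&22&$10/3$&4&$\gram1$&$(1,-1)$\\
11178&23&$10/3$&4&$[6]$&$2$\\
47104&23&$15/4$&6&$[4]$&$1$\\
48600&23&$23/6$&4&$[6]$&$1$\\
93150&23&$4$&6&$[4]$&$0$\\ \hline
\end{tabular}
\medskip
\caption{Seven Leech sections. Each is a spherical design of strength at least $\tau$.}
\label{tab:sections}
\end{table}

\begin{theorem}\label{designs}
Let $N,n,\rho,\tau$ be taken from a row of Table~\ref{tab:sections}. Suppose that $X\subset\R^n$ is a spherical $\tau$-design of $N$ vectors of norm $\rho$, and that $|x-y|^2\in2\Z$ for all $x,y\in X$. Then $X$ is isometric to $C_N$.
\end{theorem}

\begin{remark}
The closest earlier results are the uniqueness theorems for the codes with $196560$, $4600$, and $891$ points, due to Bannai and Sloane \cite{BS} and to Cohn and Kumar \cite{CK}. The two antipodal cases $N=2816$ and $N=93150$ are closely related to the classifications by Venkov \cite{Ven} and Martinet \cite{Mar} of integral lattices of small minimum whose minimal vectors form designs. All the sections except $C_{7128}$ were shown by Boyvalenkov, Cherkashin, and Dragnev \cite{BCD} to be optimal among codes avoiding certain intervals of inner products.
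\end{remark}

The proof of Theorem~\ref{designs} begins with Venkov's method \cite{Ven,BMV} of evaluating the moments of a design on a dual lattice. These moments need not bound the determinant. We therefore pass to a maximal even overlattice, whose discriminant form can be read off from its signature. The two remaining schemes are handled through their Norton algebras \cite{CGS}. After a unit is adjoined, the first of these algebras turns out to be associative. For the second, an upper and a lower bound on one invariant coincide, and this forces the Jordan identity. Our arguments need no computer, but the case of $4324$ vertices quotes the computer-assisted classification in \cite{HLTP}.

Section~\ref{sec:prel} collects the facts that we use. Section~\ref{sec:lattice} attaches an even lattice to a design, and Section~\ref{sec:leech} proves Theorem~\ref{designs}. Sections~\ref{sec:qr} and~\ref{sec:lines} treat the schemes with $4324$ and $98280$ vertices. Section~\ref{sec:1408} gives the application to line packings.

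\section{Preliminaries}\label{sec:prel}

\subsection{Spherical designs and schemes with equal parameters}

For a finite set $X\subset\R^n$ we write $\E$ for the average over $X$, and we put $f_\alpha(x):=\alpha\cdot x$. Suppose that $X$ is a spherical $\tau$-design \cite{DGS} of vectors of norm $\rho$. Then $\E f_\alpha^j=0$ for odd $j\le\tau$, and
\begin{equation}\label{moments}
\E f_\alpha^{2j}=\frac{1\cdot3\cdots(2j-1)}{n(n+2)\cdots(n+2j-2)}\,\rho^j|\alpha|^{2j},\qquad 2j\le\tau .
\end{equation}
The design property is equivalent to the vanishing of Gegenbauer sums over pairs of points, so it depends only on the dimension and the distance distribution.

If two schemes have the same parameters, then $A_i\mapsto A_i'$ is an isomorphism of their Bose--Mesner algebras. It preserves the entrywise product $\circ$ and the trace, and hence it preserves eigenvalues with their multiplicities. Applying it to a Gram matrix gives the following standard fact.

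\begin{lemma}\label{transfer}
Let $C$ be a spherical code spanning $\R^n$ whose inner products define an association scheme. Then every scheme with the same parameters is defined by the inner products of a code $X$ spanning $\R^n$, with the same inner product on each relation as $C$. The codes $X$ and $C$ have the same design strength.
\end{lemma}

\subsection{Discriminant forms}

Let $M$ be a positive definite even lattice. The finite group $M^*/M$ carries the forms $q(\alpha)=|\alpha|^2\bmod2$ and $b(\alpha,\beta)=\alpha\cdot\beta\bmod1$, and it is the orthogonal sum of its $p$-parts. On the $2$-part, the values of $q$ have denominators that are powers of $2$. An element $a$ of odd order $m$ has $q(a)\in\frac2m\Z/2\Z$. The \emph{signature} $\sigma(H)\in\Z/8\Z$ of a non-degenerate subgroup $H$ is defined by
\begin{equation}\label{gauss}
\sum_{a\in H}e^{\pi iq(a)}=\sqrt{|H|}\;e^{2\pi i\sigma(H)/8}.
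\end{equation}
It is additive over orthogonal sums. Milgram's formula \cite[Appendix 4]{MH} states that
\[
\sigma(M^*/M)\equiv\rank M\pmod8 .
\]
We call $H$ \emph{anisotropic} if $q(a)\ne0$ for all non-zero $a\in H$.

\begin{lemma}\label{odd}
Let $H\neq0$ be an anisotropic $p$-group, where $p\in\{3,5\}$. Then one of the following holds.
\begin{itemize}
\item[(a)] $H\cong(\Z/p)^2$, the form $q$ takes every value in $\frac2p\Z/2\Z$, and $\sigma(H)=4$.
\item[(b)] $H\cong\Z/3$, the non-zero value of $q$ is $2/3$ or $4/3$, and $\sigma(H)=2$ or $6$, respectively.
\item[(c)] $H\cong\Z/5$, the non-zero values of $q$ are $\pm2/5$ or $\pm4/5$, and $\sigma(H)=0$ or $4$, respectively.
\end{itemize}
\end{lemma}

\begin{proof}
If $a$ had order $p^k$ with $k\ge2$, then $q(p^{k-1}a)=0$. Thus $H$ is an anisotropic quadratic space over $\mathbb F_p$, and so it has dimension $1$ or $2$. In dimension $2$ each non-zero value is taken $p+1$ times, and the sum \eqref{gauss} equals $-p$. In dimension $1$ it is a classical Gauss sum.
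\end{proof}

An \emph{anti-isometry} is an isomorphism $\varphi:M^*/M\to K^*/K$ that changes the sign of $q$. Given one, the glued lattice
\begin{equation}\label{glue}
\Gamma:=\{\alpha+\beta\in M^*\oplus K^*:\ \varphi(\alpha+M)=\beta+K\}
\end{equation}
is even and unimodular.

\subsection{The Leech lattice and the quadratic residue code}

We use the following known results.
\begin{itemize}
\item[(F1)] The set $R$ of roots (vectors of norm $2$) of an even unimodular lattice of rank $24$ satisfies $\sum_{r\in R}(r\cdot v)^2=|R|\,|v|^2/12$ for all $v\in\R^{24}$. If $R$ is empty, the lattice is isometric to $\Lambda_{24}$ \cite[Chapters 12 and 18]{CS}.
\item[(F2)] The automorphism group of $\Lambda_{24}$ is transitive on vectors of norm $4$, on vectors of norm $6$, and on ordered pairs of vectors of norm $4$ with a given inner product \cite[Chapter 10]{CS}. Hence the last two columns of Table~\ref{tab:sections} determine the section up to isometry. For the cardinalities and strengths of the sections see \cite[Theorem 8.2]{DGS} and \cite[Sections 3 and 5]{BBDHSS}.
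\item[(F3)] Every set of $196560$ unit vectors in $\R^{24}$ with pairwise inner products at most $1/2$ is isometric to the set of normalized minimal vectors of $\Lambda_{24}$. This set is an $11$-design \cite{BS}.
\item[(F4)] Every doubly even binary code of length $48$ lies in a doubly even self-dual code \cite[Chapter 19]{MS}. Up to equivalence, the only such self-dual code of minimum weight $12$ is the extended quadratic residue code \cite{HLTP}. Its group is transitive on the coordinates, and it has $17296$ words of weight $12$. The $4324$ of them that contain a fixed coordinate give the $4$-$(47,11,8)$ design, whose blocks meet in $1$, $3$, or $5$ points.
\end{itemize}

\section{The even lattice of a spherical design}\label{sec:lattice}

Let $X$ satisfy the hypotheses of Theorem~\ref{designs}, and put
\[
L:=\{\alpha\in\R^n:\ \alpha\cdot x\in\Z\text{ for all }x\in X\}.
\]
For $x,y,z\in X$ we have $x\cdot(y-z)=(|x-z|^2-|x-y|^2)/2\in\Z$. So the differences $y-z$ generate an even lattice of rank $n$ inside $L$. We fix an even lattice $M\subseteq L$ that contains these differences and is maximal with this property. Then $X$ lies in a single class $g$ of $H:=M^*/M$, and $q(g)=\rho$. Let
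\[
H_0:=\{a\in H:\ b(a,g)=0\}=(M^*\cap L)/M .
\]

\begin{lemma}\label{max}
The lattice $M$ has no roots, and $H_0$ is anisotropic. If $N\ne2816$, then the order of $g$ is the denominator of $\rho$, and $H=\langle g\rangle\perp H_0$.
\end{lemma}

\begin{proof}
For $0\ne\alpha\in L$ the function $f_\alpha$ is integer-valued, so $\E f_\alpha^4\ge\E f_\alpha^2$. By \eqref{moments} this gives $|\alpha|^2\ge(n+2)/(3\rho)>2$. If $\alpha\in M^*\cap L$ has even norm, then $M+\Z\alpha$ is an even sublattice of $L$, and so $\alpha\in M$. This proves the first sentence.

Let $m$ be the denominator of $\rho$. Then $mg\in H_0$ and $q(mg)=m^2\rho$, which is even when $N\neq2816$. Hence $mg=0$. As $b(g,g)$ has order $m$, the group $\langle g\rangle$ is non-degenerate of order $m$ and splits off.
\end{proof}

\begin{lemma}\label{norms}
The norm $\nu$ of any $\alpha\in L$ lies in the set shown in the last column of Table~\ref{tab:norms}.
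\end{lemma}

\begin{table}[ht]
\centering
\begin{tabular}{|r|r|l|l|}
\hline
$N$&$\sum f_\alpha^2$&Further integers&Possible $\nu$\\ \hline
2025&$270\nu$&$3\nu(11\nu-30)/8$&$2\Z$\\
2816&$384\nu$&$2\nu(3\nu-8)$&$\Z\cup(\frac23+\Z)$\\
7128&$1080\nu$&$15\nu(5\nu-12)/4$&$\frac25\Z$\\
11178&$1620\nu$&$27\nu(2\nu-5)/2$&$\frac23\Z\cup(\frac12+\frac23\Z)$\\
47104&$7680\nu$&$16\nu(9\nu-20)$, \ $2\nu(\nu-4)(5\nu-16)/3$&$\Z$\\
48600&$8100\nu$&$27\nu(23\nu-50)/4$&$\frac23\Z$\\
93150&$16200\nu$&$2\nu(\nu-3)(4\nu-15)$&$\Z\cup(\frac74+2\Z)$\\ \hline
\end{tabular}
\medskip
\caption{Integrality conditions on the norms in $L$.}
\label{tab:norms}
\end{table}

\begin{proof}
Write $f=f_\alpha$. The sums
\[
\sum_Xf^2\qquad\text{and}\qquad\sum_X\binom{f+1}4=\frac1{24}\sum_X(f^4-f^2)
\]
are integers. When $\tau=6$, so is
\[
\sum_X\binom{f+2}6=\frac1{720}\sum_X(f^6-5f^4+4f^2).
\]
Evaluating them by \eqref{moments} gives the linear, quadratic, and cubic entries of the table. The linear entry shows that $\nu$ is rational and that only the primes $2,3,5$ can divide its denominator.

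Let $v_p$ denote the $p$-adic valuation. If $v_p(\nu)<0$, then an entry in the third column has negative valuation, unless $(N,p,v_p(\nu))$ is one of
\begin{gather*}
(7128,5,-1),\quad(11178,3,-1),\quad(48600,3,-1),\\
(2816,3,-1),\quad(11178,2,-1),\quad(93150,2,-2).
\end{gather*}
In the last three cases write $\nu=j/3$, $j/2$, $j/4$, respectively, where $j$ is a $p$-adic unit. The entries become $2j(j-8)/3$, $27j(j-5)/4$, and $j(j-12)(j-15)/8$. Thus $j\equiv2\pmod3$, $j\equiv1\pmod4$, and $j\equiv7\pmod8$, respectively. Finally, the quadratic entry excludes $v_2(\nu)=0$ for $N=2025$, $7128$, $11178$, and $48600$.
\end{proof}

\section{Designs and schemes embedded in the Leech lattice}\label{sec:leech}

We keep the notation of Section~\ref{sec:lattice}. For the moment we regard $K$ as an abstract lattice with the Gram matrix of Table~\ref{tab:sections}.

\subsection{The discriminant form}

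\begin{lemma}\label{disc}
One of the following holds.
\begin{itemize}
\item[(a)] There is an anti-isometry $H\to K^*/K$ that maps $g$ to $\kappa+K$.
\item[(b)] $H$ is anti-isometric to the discriminant group of the root lattice $\mathsf A_2$ or $\mathsf A_1\oplus\mathsf A_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma~\ref{norms} restricts the values of $q$ on $H_0$. Since $H_0$ is anisotropic, its $p$-part vanishes for every odd prime $p$ that divides none of the possible denominators. Its $2$-part vanishes if all possible norms are $2$-adically even. From \eqref{gauss} we find $\sigma(\langle g\rangle)=6$ for $\rho=10/3$, and $\sigma(\langle g\rangle)=7$ for $\rho=15/4$ and $\rho=23/6$. We combine these values with $\sigma(H)\equiv n\pmod 8$.

\smallskip\noindent\emph{Case 1: $N=2025$, $47104$, or $48600$.}
For $N=2025$ we have $H_0=0$ at once. In the other two cases $\sigma(H_0)=0$. For $N=47104$ all non-zero elements of $H_0$ have $q=1$, so \eqref{gauss} reads $2-|H_0|=\sqrt{|H_0|}$, and $H_0=0$. For $N=48600$ the group $H_0$ is a $3$-group, and $H_0=0$ by Lemma~\ref{odd}. Thus $H=\langle g\rangle$ in all three cases. The class of $\kappa$ generates $K^*/K$ and has the same order as $g$. Since $|\kappa|^2=4-\rho$, (a) holds.

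\smallskip\noindent\emph{Case 2: $N=7128$.}
Here $H_0$ is a $5$-group of signature $0$. If $H_0=0$, then (b) holds with $\mathsf A_2$. Otherwise $H_0\cong\Z/5$, with values $\pm2/5$. The group $K^*/K$ is generated by the orthogonal vectors $\kappa=(k_1-k_2)/3$ and $(k_1+k_2)/5$, of norms $2/3$ and $2/5$. So (a) holds.

\smallskip\noindent\emph{Case 3: $N=11178$.}
Every non-zero $a$ in the $2$-part of $H_0$ has $q(a)=1/2$. Then $q(2a)=0$, so $2a=0$. Two distinct such elements $a,a'$ would have $q(a+a')\in\Z$, which is impossible. Hence the $2$-part is trivial, or has order $2$ and signature $1$. The rest of $H_0$ is a $3$-group, and $\sigma(H_0)=1$. By Lemma~\ref{odd}, $H_0$ has order $2$. As $K^*/K$ is the orthogonal sum of the groups generated by $\kappa=k_1/3$ and $k_1/2$, of norms $2/3$ and $3/2$, (a) holds.

\smallskip\noindent\emph{Case 4: $N=93150$.}
Now $g=0$, and $H=H_0$ has signature $7$. The sum \eqref{gauss} is not real, so some $a\in H$ has $q(a)=7/4$. Then $q(4a)=0$, so $\langle a\rangle$ is non-degenerate of order $4$. A non-zero $h$ orthogonal to $a$ would have $q(h)\in\{1,7/4\}$, giving the forbidden value $q(a+h)\in\{3/4,3/2\}$. Thus $H=\langle a\rangle$, and $a\mapsto k_1/4$ gives (a).

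\smallskip\noindent\emph{Case 5: $N=2816$.}
Here $g\in H_0$, $q(g)=1$, and $q(2g)=0$, so $g$ has order $2$. Any other non-zero $h$ in the $2$-part of $H_0$ would have $q(h)=1$ and $q(g+h)=0$. So the $2$-part of $H_0$ is $\{0,g\}$, and that of $H$ is $\{0,g,s,s+g\}$ with $b(s,g)=1/2$. We have $q(s+g)=q(s)$, so this $2$-part has signature $4q(s)$.

The odd part of $H$ lies in $H_0$. It is a $3$-group whose non-zero elements have $q=2/3$. By Lemma~\ref{odd} it is trivial, or has order $3$ and signature $2$. Accordingly $q(s)=3/2$ or $q(s)=1$. In both cases $q(2s)=0\ne q(g)$, so the $2$-part is not cyclic. In the first case (b) holds with $\mathsf A_1\oplus\mathsf A_1$. For the second, note that the $2$-part $\frac12K/K$ of $K^*/K$ contains $\kappa=k_1/2$ and has $q=1$ on its non-zero elements. The $3$-part is generated by $(k_1+k_2)/3$, of norm $4/3$. So (a) holds.
\end{proof}

\subsection{Recovering the Leech lattice}

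\begin{proof}[Proof of Theorem~\ref{designs}]
Let $K'$ be the lattice $K$, $\mathsf A_2$, or $\mathsf A_1\oplus\mathsf A_1$ supplied by Lemma~\ref{disc}. Glue $M$ to $K'$ as in \eqref{glue}. The result is an even unimodular lattice $\Gamma$ of rank $24$.

Suppose that $\Gamma$ has roots. None of them lies in $M$, so each projects to a non-zero vector of $(K')^*$. By (F1), the average norm of these projections is $(\rank K')/12$. However, the minimal norm of $(K')^*$ is $1/4$ or $1/6$ in rank $1$, and it is $4/15$, $1/3$, $2/3$, or $1/2$ in rank $2$. Each of these exceeds the average, which is a contradiction. Hence $\Gamma\cong\Lambda_{24}$.

In particular $K'\subset\Gamma$ has no roots, so alternative (a) of Lemma~\ref{disc} holds. For every $x\in X$, the vector $x+\kappa$ then lies in $\Gamma$ and has norm $4$. Thus $X$ is contained in the Leech section defined by $K$ and $\kappa$. By (F2) this section is isometric to $C_N$, and both sets have $N$ elements.
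\end{proof}

Squared distances within a Leech section are norms of lattice vectors, and so they are even. Lemma~\ref{transfer} and Theorem~\ref{designs} now give the following.

\begin{corollary}\label{three}
The schemes with $2025$, $7128$, and $47104$ vertices in Table~\ref{tab:schemes} are determined by their parameters.
\end{corollary}

\section{The block scheme of the quadratic residue design}\label{sec:qr}

Consider a scheme with the parameters of the block scheme on $4324$ vertices. Realize its vertex set $X$ in $V=\R^{46}$ with Gram matrix $G=|X|E_1$. Then $|x|^2=46$, $\E x=0$, and $\E xx^t=I$. As in the block scheme itself, distinct vertices have inner products
\begin{equation}\label{qrip}
x\cdot y=\frac{46}{396}(47i-121),\qquad i\in\{1,3,5\}.
\end{equation}
The Krein array listed in \cite{MT} gives $\rank E_2=1034$ and
\begin{equation}\label{krein}
G\circ G=|X|(46E_0+aE_1+cE_2),\qquad a=\frac{2875}{1782},\quad c=\frac{37835}{19602}.
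\end{equation}

\subsection{Recovering the points}

The Norton product on $V$ is $\alpha*\beta:=\E f_\alpha(x)f_\beta(x)\,x$. It satisfies $E_1(f_\alpha f_\beta)=f_{\alpha*\beta}$, and $x*x=ax$ for $x\in X$ by \eqref{krein}.

Let $\Sym(V)$ be the space of symmetric operators on $V$ with the trace inner product. Define $Z:\Sym(V)\to\R^X$ by $(ZY)(x)=x^tYx$, so that $ZZ^*=G\circ G$. For $j=0,1,2$, the operators $Z^*E_jZ/|X|$ are $46$, $a$, and $c$ times mutually orthogonal projections of ranks $1$, $46$, and $1034$. These ranks add up to $1081=\dim\Sym(V)$; that is, Neumaier's absolute bound \cite[Section 2.3]{BCN} is attained. So the three projections add up to the identity. Eliminating the last of them from $Z^*Z/|X|$, we obtain
\begin{equation}\label{fourth}
\begin{split}
\E f_\alpha f_\beta f_\gamma f_\delta={}&\frac c2\big((\alpha\cdot\gamma)(\beta\cdot\delta)+(\alpha\cdot\delta)(\beta\cdot\gamma)\big)\\
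&+\Big(1-\frac ca\Big)(\alpha*\beta)\cdot(\gamma*\delta)+\Big(1-\frac c{46}\Big)(\alpha\cdot\beta)(\gamma\cdot\delta).
\end{split}
\end{equation}
The left side is symmetric in $\alpha$ and $\gamma$. Therefore
\begin{equation}\label{assoc}
(\alpha*\beta)*\gamma-\alpha*(\beta*\gamma)=\theta\big((\beta\cdot\gamma)\alpha-(\alpha\cdot\beta)\gamma\big),
\qquad\theta:=\frac{1-12c/23}{1-c/a}=\frac{575}{16038}.
\end{equation}

Make $\mathcal A:=\R\one\oplus V$ a commutative algebra with unit $\one$ by setting $\alpha\beta:=\alpha*\beta+\theta(\alpha\cdot\beta)\one$. Identity \eqref{assoc} says that $\mathcal A$ is associative. Extend the inner product by $\one\perp V$ and $|\one|^2=1/\theta$. The multiplication operators are then symmetric and commute, so $\mathcal A$ is isomorphic to $\R^{47}$ with the coordinatewise product. Multiplication by $\alpha\in V$ has trace $\E f_\alpha(x)|x|^2=0$. Hence $V$ is the hyperplane of vectors with coordinate sum $0$, and $\sum_i\alpha_i\beta_i=47\theta\,\alpha\cdot\beta$ on $V$.

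Since $a=45\theta$, each $x\in X$ satisfies $x^2=45\theta x+46\theta\one$. The roots of this quadratic are $36s$ and $-11s$, where $s=9\theta/5$. As the coordinates of $x$ add up to $0$,
\[
x=s(47\chi_B-11\cdot\one)
\]
for the indicator vector $\chi_B$ of a set $B$ of $11$ points. We call these sets blocks. Two blocks meeting in $i$ points give the inner product in \eqref{qrip}, so the relations of the scheme correspond to the intersection sizes $1$, $3$, and $5$.

By \eqref{fourth}, all moments of $X$ of order at most $4$ are expressed through $*$ and the inner product. They are thus invariant under permutations of the $47$ coordinates. So the blocks form a $4$-design. The numbers of blocks through $0,1,2,3,4$ given points are
\[
(\lambda_0,\dots,\lambda_4)=(4324,\,1012,\,220,\,44,\,8).
\]

\subsection{Recovering the code}

The last step parallels the characterization of the related $5$-design by Harada, Munemasa, and Tonchev \cite{HMT}. Add a point $\infty$ to every block. The resulting sets have size $12$ and even intersections, so by (F4) they lie in a doubly even self-dual code $\mathcal C$ of length $48$.

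Suppose that $\mathcal C$ has a word of weight $4$ or $8$. Let $Y$ be its support with $\infty$ removed, and put $i_B=|B\cap Y|$. Then $\sum_B\binom{i_B}j=\binom{|Y|}j\lambda_j$ for $j\le4$. The polynomial $P(i)=i(i-2)(i-4)(i-6)$ has the expansions
\begin{align*}
P(i)&=24\tbinom i4-36\tbinom i3+30\tbinom i2-15i,\\
P(i-1)&=24\tbinom i4-60\tbinom i3+90\tbinom i2-105i+105 .
\end{align*}
If $|Y|=4$ or $8$, then all $i_B$ are even, so $P(i_B)\ge0$. But $\sum_BP(i_B)$ equals $-27264$ or $-11904$, respectively. If $|Y|=3$ or $7$, then all $i_B$ are odd, so $P(i_B-1)=0$. But $\sum_BP(i_B-1)$ equals $192000$ or $40320$, respectively.

Hence $\mathcal C$ has minimum weight $12$. By (F4) it is the extended quadratic residue code, and our $4324$ blocks account for all its words of weight $12$ through $\infty$. We have proved the following.

\begin{theorem}\label{qr}
The scheme with $4324$ vertices in Table~\ref{tab:schemes} is determined by its parameters.
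\end{theorem}

\section{The scheme of the $98280$ lines of the Leech lattice}\label{sec:lines}

In this section $N=98280$, and we call the known scheme the \emph{model}. Two distinct lines of the model have squared cosine $t=1/4$, $1/16$, or $0$, with valencies $4600$, $47104$, and $46575$. A line with unit vector $u$ is represented by the traceless symmetric matrix $uu^t-I/24$. By Lemma~\ref{transfer}, any scheme with the same parameters is realized by a set $X$ spanning $V=\R^{299}$ with
\[
x\cdot y=t(x,y)-\tfrac1{24},\qquad t(x,x)=1 .
\]
Let $G$ be its Gram matrix. The task is to recover the space $\R^{24}$. We say that a real number attached to $X$ is \emph{determined} if it has the same value for every scheme with these parameters.

\subsection{The Norton algebra}

Define
\[
T_\alpha:=2184\,\E f_\alpha(x)\,xx^t,\qquad\alpha*\beta:=T_\alpha\beta .
\]
In an orthonormal basis of $V$ we write $T_i$ for the operators of the basis vectors and $T_{ijk}$ for their entries. These entries are symmetric in $i,j,k$.

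In the model, the $11$-design property gives, for traceless symmetric matrices $\alpha$,
\begin{equation}\label{model}
\E f_\alpha^2=\frac{\tr\alpha^2}{312},\qquad
\E f_\alpha^3=\frac{\tr\alpha^3}{2184},\qquad
\E f_\alpha^4=\frac{\tr\alpha^4+\frac14(\tr\alpha^2)^2}{10920}.
\end{equation}
So there $\alpha*\alpha$ is the traceless part of $\alpha^2$, and $x*x=\frac{11}{12}x$. Put
\[
\omega(t):=1792t^3-840t^2+84t-1,\qquad\Omega:=\big(\omega(t(x,y))\big)_{x,y\in X}.
\]
Up to a factor, $\omega(z^2)$ is the Gegenbauer polynomial of degree $6$ for $\R^{24}$. The corresponding zonal functions are orthogonal on the sphere to all polynomials of degree at most $4$. The model therefore satisfies
\[
GJ=0,\qquad G^2=\frac N{312}G,\qquad(G\circ G)G=\frac{11}{12}\cdot\frac N{2184}G,\qquad(G\circ G)\Omega=0 .
\]
These are identities in the Bose--Mesner algebra, so they hold for $X$. They give, in turn,
\begin{equation}\label{basic}
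\E x=0,\qquad\E xx^t=\frac I{312},\qquad x*x=\frac{11}{12}x,\qquad\sum_{y\in X}\omega(t(x,y))\,yy^t=0 .
\end{equation}
For the last one, note that the sum has squared Frobenius length $(\Omega(G\circ G)\Omega)_{xx}$. From the first three we obtain
\begin{equation}\label{traces}
\tr T_\alpha=0,\qquad\tr(T_\alpha T_\beta)=2184\,\E f_\alpha(x)\,(x*x)\cdot\beta=\frac{77}{12}\,\alpha\cdot\beta .
\end{equation}
We now bound the invariant
\[
\Theta:=\sum_{i,j,k}T_{ijk}\tr(T_iT_jT_k)=2184\,\E\tr T_x^3
\]
from both sides. Let $\Theta_0$ be its value in the model.

\subsection{An upper bound for $\Theta$}

For $x\in X$, the operator $T_x$ has the eigenvector $x$. Write its eigenvalues on $x^\perp$ as $\eta_j-1/24$, $j=1,\dots,298$. By \eqref{basic} and \eqref{traces},
\begin{equation}\label{eta}
\sum_j\eta_j=\frac{23}2,\qquad\sum_j\eta_j^2=\frac{23}4 .
\end{equation}

\begin{lemma}\label{upper}
We have $\Theta\le\Theta_0$. If equality holds, then for every $x\in X$ exactly $23$ of the $\eta_j$ equal $1/2$ and the others equal $0$.
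\end{lemma}

\begin{proof}
Let $\alpha\perp x$ be a unit eigenvector of $T_x$ with eigenvalue $\eta-1/24$. Give each $y\in X$ the weight $312f_\alpha(y)^2/N$. The point $x$ has weight $0$. Let $w_0,w_1,w_2$ be the total weights of the points with $t(x,y)=0$, $1/16$, $1/4$. The definition of $T_x$ and \eqref{basic} give
\[
w_0+w_1+w_2=1,\qquad\frac{w_1}{16}+\frac{w_2}4=\frac{\eta-1/24}7+\frac1{24},\qquad-w_0+\frac{45}{32}w_1-\frac92w_2=0 .
\]
Solving, we find $w_0=\frac{18}{35}(1-2\eta)$. Hence $\eta\le1/2$.

It follows that $\sum\eta_j^3\le\frac12\sum\eta_j^2=23/8$, with equality exactly when all $\eta_j\in\{0,1/2\}$. By \eqref{eta}, the difference $\tr T_x^3-\sum\eta_j^3$ is an absolute constant. In the model the $\eta_j$ are eigenvalues of $\alpha\mapsto\frac12(uu^t\alpha+\alpha uu^t)$ on matrices orthogonal to $uu^t$, so they equal $0$ or $1/2$. Averaging over $x$ gives the inequality and its equality case. The multiplicities follow from \eqref{eta}.
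\end{proof}

\subsection{A lower bound for $\Theta$}

As before, define $Z:\Sym(V)\to\R^X$ by $(ZY)(x)=x^tYx$. We use four operators on $\Sym(V)$:
\[
\Phi(Y)=\E(x^tYx)\,xx^t,\quad\Delta(Y)=(\tr Y)I,\quad S(Y)=\sum_i\tr(T_iY)T_i,\quad\Psi(Y)=\sum_iT_iYT_i .
\]
The first three can be written as
\[
\Phi=\frac1NZ^*Z,\qquad\Delta=\Big(\frac{312}N\Big)^2Z^*JZ,\qquad S=\Big(\frac{2184}N\Big)^2Z^*GZ .
\]
Since $ZZ^*=G\circ G$, the trace of any product of $\Phi$, $\Delta$, and $S$ is a trace in the Bose--Mesner algebra. It is therefore determined.

\begin{lemma}\label{lower}
We have $\Theta\ge\Theta_0$. If equality holds, then
\begin{equation}\label{psi}
2\Psi=32760\,\Phi-S-\tfrac7{24}(\Delta+2I).
\end{equation}
\end{lemma}

\begin{proof}
Regard operators on $\Sym(V)$ as tensors of order four on $V$. The tensor $\Phi$ is totally symmetric. The total symmetrizations of $S$ and $\Delta$ are $(S+2\Psi)/3$ and $(\Delta+2I)/3$. Thus the symmetrization of $D':=10920\,\Phi-S-\frac7{24}\Delta$ is
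\[
D=10920\,\Phi-\tfrac13(S+2\Psi)-\tfrac7{72}(\Delta+2I).
\]
The quartic form of $D$ is $10920\,\E f_\alpha^4-|\alpha*\alpha|^2-\frac7{24}|\alpha|^4$. In the model $\tr\alpha^4=|\alpha*\alpha|^2+|\alpha|^4/24$, so $D=0$ there by \eqref{model}.

Symmetrization is an orthogonal projection, so $\|D\|^2=\tr(DD')$. The traces in this expression that involve $\Psi$ are
\[
\tr(\Psi\Phi)=\tr(S\Phi),\qquad\tr(\Psi\Delta)=\sum_i\tr T_i^2,\qquad\tr(\Psi S)=\Theta .
\]
The last equality holds because $\Psi(T_j)$ has $(i,k)$-entry $\tr(T_iT_jT_k)$. The first two traces are determined. Hence $\|D\|^2-\frac23\Theta$ is determined, and comparison with the model gives $\|D\|^2=\frac23(\Theta-\Theta_0)$. Finally, $D=0$ is equation \eqref{psi}.
\end{proof}

The two lemmas show that $\Theta=\Theta_0$, so both equality statements hold.

\subsection{The Jordan identity}

For a cubic multigraph $F$, let $T(F)$ be the number obtained by placing the tensor $(T_{ijk})$ at each vertex and contracting along the edges. This is the usual diagram calculus for a trivalent vertex (see, e.g., \cite{MPS}).

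\begin{lemma}\label{graphs}
If $F$ has at most six vertices, then $T(F)$ is determined.
\end{lemma}

\begin{proof}
By \eqref{traces}, a loop gives the value $0$, and two vertices joined by two edges can be replaced by a plain edge at the cost of a factor $77/12$. A closed edge without vertices contributes $299$. So it suffices to treat the simple cubic graphs on at most six vertices. These are $K_4$, the triangular prism $\Pi$, and $K_{3,3}$. We have $T(K_4)=\Theta_0$ and
\[
T(\Pi)=\sum_{i,j,k}\big(\tr T_iT_jT_k\big)^2=\tr(\Psi^2S),\qquad T(K_{3,3})=\sum_{i,j,k}\tr\big((T_iT_jT_k)^2\big).
\]
The map $Y\mapsto WYW^t$ on $\Sym(V)$ has trace $\frac12\big((\tr W)^2+\tr W^2\big)$. Hence $T(\Pi)+T(K_{3,3})=2\tr\Psi^3$. By \eqref{psi}, both $\tr(\Psi^2S)$ and $\tr\Psi^3$ are determined.
\end{proof}

Let $\mathcal J:=\R e\oplus V$, where $e\perp V$ and $|e|^2=24$. Make it a commutative algebra with unit $e$ by setting
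\[
\alpha\beta:=\alpha*\beta+\tfrac1{24}(\alpha\cdot\beta)e,\qquad\alpha,\beta\in V .
\]
Its multiplication operators $L_a$ are symmetric. In the model, $\mathcal J$ is the Jordan algebra $\Sym(\R^{24})$.

\begin{lemma}\label{jordan}
The algebra $\mathcal J$ is a Euclidean Jordan algebra.
\end{lemma}

\begin{proof}
Consider the tensor of order five
\[
U(a,b,c,u,v):=\big(([L_{ab},L_c]+[L_{bc},L_a]+[L_{ca},L_b])u\big)\cdot v .
\]
The number $\|U\|^2$ is a signed sum of complete contractions of six copies of the structure tensor $(ab)\cdot c$. Add $e/\sqrt{24}$, with index $0$, to the orthonormal basis of $V$. The components of the structure tensor with indices $ijk$, $0ij$, $00i$, and $000$ are $T_{ijk}$, $\delta_{ij}/\sqrt{24}$, $0$, and $1/\sqrt{24}$.

Split each contraction according to which edges carry the index $0$. This expresses $\|U\|^2$ as a linear combination, with absolute coefficients, of numbers $T(F)$ in which $F$ has at most six vertices. By Lemma~\ref{graphs}, $\|U\|^2$ is determined. In the model $U=0$, since this is the linearized Jordan identity. Hence $U=0$ for $X$ as well. Taking $a=b=c$ gives $[L_{a^2},L_a]=0$.
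\end{proof}

\subsection{Recovering the lines}

For $x\in X$ put $p_x:=x+e/24$. By \eqref{basic} these elements are idempotents. They span $\mathcal J$, and $p_x\cdot p_y=t(x,y)$. On the span of $e$ and $x$, the operator $L_{p_x}$ has eigenvalues $1$ and $0$. On the orthogonal complement it equals $T_x+I/24$, with eigenvalues $\eta_j$. By Lemma~\ref{upper}, its eigenspaces for $1$ and $1/2$ have dimensions $1$ and $23$. In particular, $p_x$ is a primitive idempotent.

We now apply the structure theory of Euclidean Jordan algebras \cite[Chapters III--V]{FK}. Such an algebra is an orthogonal sum of simple ideals, and each primitive idempotent lies in one of them. The graph defined on $X$ by $t(x,y)\neq0$ has valency $51704>N/2$, so it is connected. Thus all the $p_x$ lie in the same ideal, and $\mathcal J$ is simple.

A simple algebra of rank $r$ and Peirce constant $\ell$ has dimension $r+\ell r(r-1)/2$. The $1/2$-eigenspace of a primitive idempotent has dimension $\ell(r-1)$. Here these dimensions are $300$ and $23$, so $r=24$ and $\ell=1$. By the Jordan--von Neumann--Wigner classification, $\mathcal J\cong\Sym(\R^{24})$. An invariant inner product on a simple algebra is unique up to a factor, and $p_x\cdot p_x=1$ shows that ours is the trace form.

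Consequently $p_x=u_xu_x^t$ for unit vectors $u_x\in\R^{24}$ with $(u_x\cdot u_y)^2=t(x,y)$. The $196560$ vectors $\pm u_x$ have pairwise inner products at most $1/2$. By (F3) they are the normalized minimal vectors of a Leech lattice. This proves the following.

\begin{theorem}\label{lines}
The scheme with $98280$ vertices in Table~\ref{tab:schemes} is determined by its parameters.
\end{theorem}

Corollary~\ref{three} and Theorems~\ref{qr} and~\ref{lines} together prove Theorem~\ref{main}.

\section{Uniqueness of the optimal packing of $1408$ lines in $\R^{22}$}\label{sec:1408}

The antipodal pairs of $C_{2816}$ span $1408$ lines with cosines $0$ and $1/3$. Borodachov et al.\ \cite[Section 6]{BBDHSS} showed that this projective code is universally optimal. It is also the only optimal packing of its size.

\begin{corollary}
Any $1408$ lines in $\R^{22}$ with pairwise angles at least $\arccos(1/3)$ are isometric to the lines spanned by $C_{2816}$.
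\end{corollary}

\begin{proof}
Let $X$ be the set of $2816$ unit vectors on the lines. In dimension $22$, the polynomial $P(z)=z^2(z^2-1/9)$ has constant Gegenbauer coefficient $1/1584$ and positive coefficients in degrees $2$ and $4$. Therefore
\[
\frac{2816^2}{1584}\le\sum_{x,y\in X}P(x\cdot y)\le2\cdot2816\cdot\frac89 .
\]
The two bounds are equal. So the inner products in $X$ lie in $\{0,\pm1/3,\pm1\}$, and the Gegenbauer sums of degrees $2$ and $4$ vanish. Since $X$ is antipodal, it is a $5$-design. Theorem~\ref{designs} now applies to $\sqrt3\,X$.
\end{proof}

\end{document}
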